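# Exact generation of Einstein–Podolsky–Rosen pairs with spin chains, faster than perfect state transfer

Claude

*Autonomous unpublished manuscript*

## Abstract

Two parties who control only the end spins of a static XY chain can obtain an exact EPR pair through perfect state transfer or fractional revival. For $N$ sites and couplings at most $\Delta$, the known constructions take a time $\pi N/4\Delta\approx0.785N/\Delta$ to leading order. We show that the two-excitation protocol of Wilkinson, Estarellas, Spiller and D'Amico can be made exact and faster than these by a constant factor. For every large odd $N$ we construct a chain that delivers a Bell state with unit fidelity in a time below $0.646N/\Delta$. This is below the known speed limits for both perfect state transfer and balanced fractional revival. We also prove that every exact protocol based on injection at the ends needs at least $(0.577-o(1))N/\Delta$, and that the gain requires site-dependent on-site energies. For seven sites we obtain an exact pair at time $4.44/\Delta$, compared with the previously reported $5.57/\Delta$.

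## 1. Introduction

An EPR pair shared by two quantum registers lets them teleport a qubit or perform a remote gate. In solid-state processors it is attractive to produce such pairs with a permanently coupled spin chain that the registers touch only at its ends. The relevant figures of merit are the fidelity of the pair and the time needed at a given maximum coupling $\Delta$.

Wilkinson et al. [1] proposed exciting both ends of a dimerized "ABC" chain. For seven sites they found numerically an entanglement of formation above 0.999 at time $5.57/\Delta$, and noted that the time grows exponentially with length. Related designs are studied in [2–4].

Two exact methods are known for long chains with end access. The first uses the entangling gate that accompanies perfect state transfer (PST) [5–7]. PST obeys the sharp limit $\Delta t\ge\frac\pi4\sqrt{N^2-1}$ for odd $N$, whatever the on-site energies [8, 9]. The second uses balanced fractional revival [10–12], whose known chains take the same time to leading order. For symmetric chains of odd length, Xie, Kay and Tamon [13] give the limit $\Delta t\ge\frac{\sqrt3\pi}{8}\sqrt{N^2-1}\approx0.680N$ for such a revival. They also beat the PST limit with a probabilistic protocol, by a relative amount $O(N^{-2})$. Other fast schemes give up exactness [14, 15], prepare the interior of the chain [16, 17], or measure it [18].

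In this paper we show that the protocol of [1] can beat both limits exactly and deterministically. The reason is that it needs a perfect revival in only one of the two mirror sectors, which leaves freedom to flatten the coupling profile. We first derive the condition for exactness and apply it to seven sites. We then construct long chains, prove a general speed limit, and bound the effect of static disorder.

## 2. The Model

We consider

$$
\mathcal H=\sum_{i=1}^N\epsilon_i\,|1\rangle\langle1|_i+\sum_{i=1}^{N-1}J_i\left(\sigma_i^+\sigma_{i+1}^-+\text{h.c.}\right),\qquad 0<J_i\le\Delta,
$$

with end sites $A=1$ and $C=N$. In the one-excitation basis $|1\rangle,\dots,|N\rangle$ this is a Jacobi matrix $H$, and we write $U=e^{-itH}$. By the Jordan–Wigner transformation, several excitations evolve as free fermions, with creation operators $c^\dagger(\psi)\mapsto c^\dagger(U\psi)$.

We use standard facts about Jacobi matrices [19]. Let $\lambda_j$ be the ordered eigenvalues, $v_j$ the real normalized eigenvectors and $\chi$ the characteristic polynomial. Then

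$$
\langle1|(\zeta-H)^{-1}|N\rangle=\frac{\prod_iJ_i}{\chi(\zeta)},\qquad v_j(1)v_j(N)=\frac{\prod_iJ_i}{\chi'(\lambda_j)}. \tag{1}
$$

In particular, $v_j(1)v_j(N)$ alternates in sign. Any distinct eigenvalues, together with positive weights $w_j=v_j(1)^2$ summing to one, determine a unique Jacobi matrix.

### 2.1 Entanglement generation protocol

An *end-injection protocol* prepares $A$ and $C$ in a pure product state, with all other spins in $|0\rangle$, and lets the chain evolve. It is *exact* at time $t_E$ if $A$ and $C$ are then in a maximally entangled pure state. The two-excitation protocol of [1] excites both ends.

Let the chain be mirror symmetric, with $N=2n+1$ and central site $B$. In the antisymmetric sector, $H$ acts as the Jacobi matrix $K$ of the first $n$ sites. In the symmetric sector it acts as a matrix $H_+$, obtained by attaching to site $n$ of $K$ one more site, with energy $\beta=\epsilon_B$ and coupling $\gamma=\sqrt2J_n$. The modes $|\pm\rangle=(|1\rangle\pm|N\rangle)/\sqrt2$ have return amplitudes

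$$
r_-=\langle1|e^{-itK}|1\rangle,\qquad r_+=\langle1|e^{-itH_+}|1\rangle .
$$

**Lemma 1.** *In the two-excitation protocol, the fidelity of $A$ and $C$ with $|\Psi^+\rangle=(|10\rangle+|01\rangle)/\sqrt2$ is*

$$
F=|r_-|^2\left(1-|r_+|^2\right).
$$

*Proof.* For an interior site $x$ we have $(c_1^\dagger-c_N^\dagger)c_x^\dagger=c_1^\dagger c_x^\dagger+c_x^\dagger c_N^\dagger$. With two excitations, $F$ is therefore the probability that $|-\rangle$ is occupied and $|+\rangle$ is empty. The state is the Slater determinant of $U|+\rangle$ and $U|-\rangle$. By mirror symmetry, $U|\pm\rangle$ equals $r_\pm|\pm\rangle$ plus an interior vector. Expanding the determinant gives the formula. ∎

It thus suffices that $K$ revives and that the single number $r_+$ vanishes. The second excitation may be anywhere in the interior.

## 3. Results

### 3.1 Seven-site chains

The chain of [1] has zero on-site energies and couplings $(\delta,\Delta,\delta,\delta,\Delta,\delta)$. Its matrix $K$ revives at $t_m=2\pi m/\sqrt{\Delta^2+\delta^2}$. The other sector gives

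$$
r_+=w\cos E_1t+(1-w)\cos E_3t,\qquad 
2E_{1,3}^2=\Delta^2+3\delta^2\mp\sqrt{\Delta^4+6\Delta^2\delta^2+\delta^4}.
$$

Since $wE_1^2+(1-w)E_3^2=\delta^2<(E_1^2+E_3^2)/2$, we have $w>1/2$.

Let $\delta$ grow from $0$ to $\Delta$. Initially $r_+(t_m)=1$. The phase $E_1t_m$ goes from $0$ to $2\pi m\sqrt{1-1/\sqrt2}>\pi$, and $r_+(t_m)<0$ when it equals $\pi$. Hence, for each $m\ge1$, some coupling ratio gives an exact EPR pair at $t_m$. This explains the peaks observed in [1]: the times 5.57 and 11.93 reported there are $t_1$ and $t_2$ at the ratios 0.52 and 0.33.

The arrangement $(\Delta,\Delta,\delta,\delta,\Delta,\Delta)$ is faster. Now $K$ revives at

$$
t_E=\sqrt2\,\pi/\Delta\approx4.44/\Delta
$$

for every $\delta$, and $r_+=1$ at $\delta=0$. At $\delta=\Delta/\sqrt2$ the matrix $H_+$ is a uniform four-site chain, with $w=(5+\sqrt5)/10>2/3$ and $E_1=(\sqrt5-1)\Delta/2$. Then $\cos E_1t_E<-1/2$, so $r_+<0$. Some intermediate $\delta$ therefore gives an exact pair. For comparison, the PST and fractional revival limits at $N=7$ are $5.44/\Delta$ and $4.71/\Delta$.

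### 3.2 Long chains

Let $\rho_*=\sin\theta_*$, where $\theta_*\in(0,\pi/2)$ is the unique solution of

$$
\log\cot\frac\theta2=\frac2\pi\int_0^\theta\frac{x\,dx}{\sin x}. \tag{2}
$$

The left side decreases and the right side increases. At $\theta=0.965$ the left side is below $0.647$, while the right side exceeds $\frac2\pi(\theta+\theta^3/18+7\theta^5/1800)>0.648$. Hence $\rho_*<0.8221$ and $\pi\rho_*/4<0.646$.

**Theorem 1.** *Let $\rho>\rho_*$. For every sufficiently large odd $N$ there is a mirror-symmetric chain, with $0<J_i\le\Delta$ and $|\epsilon_i|\le2\Delta/\rho$, on which the two-excitation protocol produces $|\Psi^+\rangle$ exactly at*

$$
t_E=\rho\,\frac{\pi(N-1)}{4\Delta}.
$$

*In particular, one can achieve $t_E<0.646N/\Delta$.*

The standard PST chain represents a uniformly precessing spin. We replace it by a nonlinear spin Hamiltonian whose orbits still have a common period, but whose hopping term is smaller. The construction has four steps.

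**The profile.** For $s\in\mathbb R$ and $z\in[-1,1]$, put

$$
b=z\tanh s,\qquad R=\sqrt{1-z^2}\,\operatorname{sech}s,\qquad \Lambda=b+R\cos\varphi .
$$

With $\langle\cdot\rangle$ denoting the average over $\varphi$, define

$$
M_f(s,z)=\langle f(\Lambda)\rangle,\qquad L_f(s,z)=\langle R\cos\varphi\,f(\Lambda)\rangle .
$$

Fix $\eta>0$ and let

$$
g(\lambda)=\int_0^\lambda\frac{\tanh(x/\eta)}{1+\eta-x^2}\,dx .
$$

The profile is defined by

$$
s=M_g(s,z),\qquad Z=z+L_g(s,z), \tag{3}
$$

where $Z$ is the rescaled position along the half-chain. These are hodograph equations of the kind used for the continuum Toda lattice [20].

**Lemma 2** (Appendix A). *Equations (3) determine $b$ and $R$ as functions of $Z\in[-1,1]$. Write $R=a(Z)\sqrt{1-Z^2}$. Then:*

1. *The functions $a$ and $b$ are smooth, $a>0$, and $b$ is odd. Moreover $a(\pm1)=1$, $b(\pm1)=0$ and $\int_{-1}^1\log a\,dZ=0$.*
2. *The Hamiltonian flow of $h=b(Z)+a(Z)X$ on the sphere $X^2+Y^2+Z^2=1$ is $2\pi$-periodic.*
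3. *We have $\limsup_{\eta\to0}\max_ZR\le\rho_*$.*

**Discretization.** Put $Z_k=(2k-1-n)/n$ for $1\le k\le n$. Let $K^0$ be the Jacobi matrix with diagonal entries $b(Z_k)$ and couplings

$$
J_k^0=\tfrac12R\!\left(\tfrac{2k}n-1\right)=\frac{\sqrt{k(n-k)}}{n}\,a\!\left(\tfrac{2k}n-1\right).
$$

All asymptotic statements below are for fixed $\eta$.

**Lemma 3** (Appendix B). *The eigenvalues of $K^0$ are $Z_j+O(n^{-2})$, uniformly in $j$.*

**Exact revival.** Let $K$ be the Jacobi matrix with eigenvalues exactly $Z_1,\dots,Z_n$ and the same weights as $K^0$.

**Lemma 4** (Appendix C). *The couplings of $K$ satisfy $J_k=J_k^0\,(1+O(n^{-1}\log n))$ uniformly in $k$, and*

$$
\kappa_n:=\prod_{k=1}^{n-1}\frac{nJ_k}{\sqrt{k(n-k)}}\longrightarrow1 .
$$

*The spectral measure of $\sqrt nK$ at site $n$ converges weakly to the standard Gaussian.*

**The central site.** The two remaining parameters cancel $r_+$ without affecting $K$.

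**Lemma 5** (Appendix D). *For large $n$ there are real $\gamma>0$ and $\beta$, both $O(n^{-1/2})$, such that $r_+=0$ at $t=\pi n$.*

*Proof of Theorem 1.* Choose $\eta$ so that $\max R<\rho$. Join $K$ to its mirror image through the central site of Lemma 5. At $t=\pi n$ we have $e^{-itK}=(-1)^{n-1}$ and $r_+=0$, so $F=1$ by Lemma 1.

For large $n$, all couplings are at most $\rho/2$ by Lemmas 4 and 5. All on-site energies have modulus at most $1$, because $\|K\|<1$ and $\beta\to0$. Multiplying $H$ by $2\Delta/\rho$ gives the stated bounds and $t_E=\pi n\rho/2\Delta$. ∎

### 3.3 A speed limit for end injection

The following bound, derived in Appendix E, assumes no symmetry and no bound on the on-site energies.

**Theorem 2.** *For $N\ge4$, every exact end-injection protocol satisfies*

$$
\Delta t_E\ \ge\ \frac\pi2\left(\frac{(N-3)!}{Ne^\pi}\right)^{1/(N-1)}=\frac{\pi N}{2e}-O(\log N).
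$$

*If all on-site energies are equal, then $\Delta t_E\ge\pi(N-3)/4$.*

Since $\pi/2e>0.577$, an exact pair cannot be produced in the ballistic crossing time $N/2\Delta$ of a long chain. The second statement shows that the on-site energies in Theorem 1 are essential.

### 3.4 Robustness to disorder

Let static errors in the couplings and on-site energies change $H$ to $H+V$, so that $\|V\|\le\max|\delta\epsilon_i|+2\max|\delta J_i|$. The errors need not be mirror symmetric. If the pair is read out at time $t$, then

$$
F\ge1-2d^2,\qquad d=t\|V\|+|t-t_E|\sqrt{\epsilon_1^2+J_1^2}. \tag{4}
$$

To see this, let $\Pi$ project on the end sites, and put $U=e^{-it_EH}$ and $U'=e^{-it(H+V)}$. The occupation of $|\pm\rangle$ is $\|\Pi U'^\dagger|\pm\rangle\|^2$, and $\|(U'-U)^\dagger|\pm\rangle\|\le d$. Exactness gives $\Pi U^\dagger|+\rangle=(1-\Pi)U^\dagger|-\rangle=0$. So each of the two failure events, $|+\rangle$ occupied or $|-\rangle$ empty, has probability at most $d^2$.

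In the chains of Theorem 1, $\epsilon_1^2+J_1^2=O(\Delta^2/N)$. This quantity is the second spectral moment at site 1, and passing from $K^0$ to $K$ keeps the weights and moves the eigenvalues by only $O(n^{-2})$. The fidelity therefore tends to one for arbitrary static errors $o(\Delta/N)$ and timing errors $o(\sqrt N/\Delta)$. Equation (4) is a worst-case guarantee, and we do not claim that it improves on the ensemble averages computed in [1].

### 3.5 Comparison of entangling times

The table gives the leading behaviour for long chains.

| Protocol | Injection | Exact | $\Delta t_E/N$ |
|---|---|---|---|
| ABC chain at fixed ratio [1] | ends | no | grows exponentially |
| PST gate [5–9] | ends | yes | 0.785, optimal for PST |
| Balanced fractional revival [10–13] | ends | yes | 0.785, with limit 0.680 (symmetric, odd $N$) |
| **Theorem 1** | **ends** | **yes** | **below 0.646** |
| Limit of Theorem 2 | ends | yes | at least 0.577 |
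| Optimized boundary couplings [14, 15] | ends | no | 0.5 |
| Néel state or central injection [16, 17] | interior | yes | 0.393 |

The last two rows solve different problems: one accepts a residual error, and the other requires access to the interior.

## 4. Conclusions

Exciting both ends of a chain gives an exact EPR pair under a weaker condition than PST or fractional revival. Using this freedom reduces the best known time for exact generation from the ends by more than 17%, with no measurement or time-dependent control.

The optimal constant for odd lengths lies between $\pi/2e$ and $\pi\rho_*/4$, and we have not determined it. Theorem 1 also requires individually engineered parameters, gives no explicit threshold for $N$, and leaves even lengths open.

## Appendix A – Derivation of the profile

The function $g$ is even, convex and analytic near $[-1,1]$. It satisfies $g(0)=0$ and

$$
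(1-\lambda^2)|g'(\lambda)|\le c:=\frac1{1+\eta}<1. \tag{5}
$$

For analytic $f$, the averages $M_f$ and $L_f$ are even in $R$. They are therefore smooth in $(s,z)$ up to $z=\pm1$.

**Differential identities.** Put $m_k=\langle\cos^k\varphi\,f'(\Lambda)\rangle$. Integration by parts gives $\langle\cos\varphi\,f(\Lambda)\rangle=R(m_0-m_2)$. Hence

$$
dM_f=m_0\,db+m_1\,dR,\qquad dL_f=R(m_1\,db+m_0\,dR).
$$

Since $b_s=-RR_z$ and $R_s=-Rb_z$, it follows that

$$
\partial_zL_f=-\partial_sM_f,\qquad \partial_sL_f=-R^2\partial_zM_f. \tag{6}
$$

The functions $D=s-M_g$ and $Z=z+L_g$ thus satisfy

$$
Z_z=D_s,\qquad Z_s=R^2D_z. \tag{7}
$$

**Solvability.** Write $\tanh s=\sin p$ and $z=\sin q$, with $|p|,|q|\le\pi/2$. Put $u=p-q$ and $v=p+q$. Then $b+R=\cos u$ and $b-R=-\cos v$, so

$$
\partial_uM_f=-\sin u\left\langle\tfrac{1+\cos\varphi}{2}f'(\Lambda)\right\rangle,\qquad
\partial_vM_f=\sin v\left\langle\tfrac{1-\cos\varphi}{2}f'(\Lambda)\right\rangle .
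$$

The formula $\langle\log(x+y\cos\varphi)\rangle=\log\frac12\big(x+\sqrt{x^2-y^2}\big)$, valid for $x\ge|y|$, gives

$$
M_{\operatorname{artanh}}=\operatorname{sgn}(pq)\,\operatorname{artanh}\sin\min(|p|,|q|).
$$

Away from the lines $|p|=|q|$, inequality (5) now yields

$$
|\partial_uM_g|\le c\,|\partial_uM_{\operatorname{artanh}}|\le\frac{c}{2\cos p}=c\,\partial_us,
$$

and likewise for $v$. Consequently

$$
D_s-R|D_z|=2\cos p\,\min(D_u,D_v)\ge1-c, \tag{8}
$$

and by continuity this holds everywhere.

Thus $D=0$ defines a unique smooth function $s(z)$. It is even, vanishes at $z=\pm1$, and satisfies $R|s'|<1$. Along this curve, (7) and (8) give

$$
\frac{dZ}{dz}=\frac{D_s^2-R^2D_z^2}{D_s}>0 .
$$

Also $Z$ is odd in $z$, and $Z(\pm1)=\pm1$. At the endpoints $dZ/dz=1$, because $g'(0)=0$. Since $a^2=\operatorname{sech}^2s\,(1-z^2)/(1-Z^2)$, all of part 1 follows except the integral.

**Uniform density of states.** For a polynomial $f$, consider the form $\omega=M_f\,dZ+D\,dL_f$ on the $(s,z)$ strip. It is closed by (6) and (7). The curves $D=0$ and $s=0$ have the same endpoints, so $\omega$ has the same integral along both.

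On the first curve, $\omega=M_f\,dZ$. On the second,

$$
\omega=M_f\,dz+M_f\,dL_g-M_g\,dL_f .
$$

There all the functions $M$ and $L$ are even in $z$, so the last two terms integrate to zero. A Cartesian coordinate on the unit sphere is uniformly distributed, and therefore

$$
\int_{-1}^1\big\langle f\big(b(Z)+R(Z)\cos\varphi\big)\big\rangle\,dZ=\int_{-1}^1M_f(0,z)\,dz=\int_{-1}^1f(\lambda)\,d\lambda. \tag{9}
$$

Hence $h$ is uniformly distributed on $[-1,1]$, and the region $h\le\lambda$ has area $2\pi(1+\lambda)$.

**Periodicity.** Along the curve, $|dp/dq|=R|s'|<1$. So $u$ decreases from $\pi/2$ to $-\pi/2$, and $v$ increases from $-\pi/2$ to $\pi/2$, both with nonzero derivative.

On each circle of latitude, $h$ ranges over $[-\cos v,\cos u]$. For $0<|\lambda|<1$, the level set $h=\lambda$ is therefore a single closed curve without critical points. Its period is the derivative of the enclosed area, namely $2\pi$. These orbits are dense in the sphere, which proves part 2.

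We also have $\cos u,\cos v\ge0$, that is, $|b|\le R$. This implies $\langle\log|\Lambda|\rangle=\log(R/2)$. Equation (9) is an equality of measures, so it applies to $f=\log|\lambda|$ and gives $\int\log(R/2)\,dZ=-2$. Since $\int\log(\sqrt{1-Z^2}/2)\,dZ=-2$ as well, part 1 is complete.

**The largest coupling.** Because $g$ is even and convex, $s=M_g\ge\langle g(R\cos\varphi)\rangle\ge0$ on the curve. Hence

$$
R\le\operatorname{sech}s\le\operatorname{sech}\langle g(R\cos\varphi)\rangle .
$$

The right side is nonincreasing in $R$, so $R$ is at most its fixed point. As $\eta\to0$, $g\to\operatorname{artanh}|\lambda|$ locally uniformly on $(-1,1)$. The fixed point therefore tends to the solution of

$$
\operatorname{arcsech}R=\frac2\pi\int_0^{\pi/2}\operatorname{artanh}(R\cos\varphi)\,d\varphi .
$$

For $R=\sin\theta$, the left side is $\log\cot(\theta/2)$. The right side vanishes at $\theta=0$ and has derivative $2\theta/(\pi\sin\theta)$. This is equation (2), and part 3 follows. ∎

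## Appendix B – Derivation of the spectrum

Periodic classical motion is known to force clustering of quantum levels [21], and slowly varying Jacobi matrices are known to quantize functions on the sphere [22]. We derive the uniform estimate that we need from the Weyl calculus [23, 24].

Let $\hbar=2/n$, and let $S=(S_1,S_2,S_3)$ be $\hbar$ times the spin matrices of dimension $n$. Then

$$
S_3=\operatorname{diag}(Z_k),\quad (S_1)_{k,k+1}=\frac{\sqrt{k(n-k)}}n,\quad [S_1,S_2]=i\hbar S_3,\quad S^2=1-\frac{\hbar^2}4 .
$$

Put $E(\xi)=e^{i\xi\cdot S}$ and $\mathbf x=(X,Y,Z)$. For a Schwartz function $f=\int\hat f(\xi)e^{i\xi\cdot\mathbf x}d\xi$, define $Q(f)=\int\hat f(\xi)E(\xi)\,d\xi$.

Since $\|E(\xi)\|\le e^{|\operatorname{Im}\xi|}$, the Paley–Wiener–Schwartz theorem shows that $Q$ is supported in the unit ball. It therefore extends to all smooth $f$ by a fixed cutoff, with $\|Q(f)\|$ bounded independently of $n$.

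Differentiating $Q(e^{i\xi\cdot\mathbf x})=E(\xi)$ gives $Q(x_i)=S_i$, $Q(|\mathbf x|^2)=S^2$ and

$$
Q(Xe^{i\xi_3Z})=\int_0^1e^{iy\xi_3S_3}S_1e^{i(1-y)\xi_3S_3}\,dy .
$$

Extend $a$ and $b$ to smooth functions of compact support. Then $Q(h)$ is the matrix $K^0$ with each midpoint value of $a$ replaced by its mean over $[Z_k,Z_{k+1}]$. In operator norm, $Q(h)=K^0+O(\hbar^2)$.

**Product rules.** Let $\ell=1+|\xi|+|\xi'|$. When $\hbar\ell$ is below a small constant, the Baker–Campbell–Hausdorff formula in $SU(2)$ gives

$$
E(\xi)E(\xi')=E\!\left(\xi+\xi'-\tfrac\hbar2\,\xi\times\xi'+\hbar^2P_3+O(\hbar^3\ell^4)\right),
$$

where $P_3$ is a cubic polynomial symmetric under $\xi\leftrightarrow\xi'$. Every partial derivative of $E$ on $\mathbb R^3$ has norm at most one. Taylor expansion then gives

$$
\begin{aligned}
E(\xi)E(\xi')+E(\xi')E(\xi)&=2E(\xi+\xi')+O(\hbar^2\ell^4),\\
[E(\xi),E(\xi')]&=-\hbar\,(\xi\times\xi')\cdot\nabla E(\xi+\xi')+O(\hbar^3\ell^6).
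\end{aligned}
$$

Both estimates are trivial for larger $\hbar\ell$. Integrating against Fourier transforms, and writing $\{f,k\}=\mathbf x\cdot(\nabla f\times\nabla k)$, we obtain

$$
\begin{aligned}
Q(f)Q(k)+Q(k)Q(f)&=2Q(fk)+O(\hbar^2),\\
[Q(f),Q(k)]&=i\hbar\,Q(\{f,k\})+O(\hbar^3).
\end{aligned} \tag{10}
$$

A smooth $f$ that vanishes on the unit sphere is a smooth multiple of $|\mathbf x|^2-1$. For such $f$, the first rule gives $Q(f)=O(\hbar^2)$.

**One period.** Let $f_y$ solve $\partial_yf_y=\{f_y,h\}$ with $f_0=x_i$. The flow exists for all $y$ because it preserves $|\mathbf x|$. Put $W_y=e^{-iyQ(h)/\hbar}$.

By (10), the derivative of $W_yQ(f_y)W_y^\dagger$ is $O(\hbar^2)$ on $[0,2\pi]$. By Lemma 2, $f_{2\pi}-x_i$ vanishes on the unit sphere. Hence $[W_{2\pi},S_i]=O(\hbar^2)$ for each $i$.

Every element of $SU(2)$ is represented by some $E(\xi)$ with $|\xi|\le2\pi/\hbar$, and so commutes with $W_{2\pi}$ up to $O(\hbar)$. Averaging over the group and using Schur's lemma shows that $W_{2\pi}$ is within $O(\hbar)$ of a scalar. All eigenvalue differences of $K^0$ therefore lie within $O(\hbar^2)$ of $\hbar\mathbb Z$.

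**Identifying the levels.** Replace $g$ by $\vartheta g$, with $0\le\vartheta\le1$. The proofs of parts 1 and 2 of Lemma 2 still apply. By (8), the profile depends smoothly on $\vartheta$, so the estimates above are uniform.

At $\vartheta=0$ we have $K^0=S_1$, with eigenvalues $Z_j$. Continuity in $\vartheta$ gives $\lambda_i-\lambda_j=(i-j)\hbar+O(\hbar^2)$ for large $n$. Finally, $\operatorname{tr}K^0=0$ because $b$ is odd. Hence $\lambda_j=Z_j+O(\hbar^2)$. ∎

## Appendix C – Derivation of the exact half-chain

Let $\lambda_j$ be the eigenvalues of $K^0$, and put $d_j=Z_j-\lambda_j=O(n^{-2})$. Move the eigenvalues along $\lambda_j(y)=\lambda_j+yd_j$ for $0\le y\le1$, keeping the weights fixed. For large $n$ we have $|\lambda_i(y)-\lambda_j(y)|\ge|i-j|/n$. Therefore

$$
\Gamma_{ij}=\frac{d_i-d_j}{\lambda_i(y)-\lambda_j(y)}\quad\text{satisfies}\quad
\alpha:=\max_{y,i}\sum_{j\ne i}|\Gamma_{ij}|=O\!\left(\frac{\log n}{n}\right).
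$$

We use two classical formulas [19]. Heine's formula states that $(J_1\cdots J_k)^2=\tau_{k+1}/\tau_k$, where

$$
\tau_k=\sum_{|I|=k}\ \prod_{i\in I}w_i\prod_{\substack{i<j\\ i,j\in I}}(\lambda_i-\lambda_j)^2 .
$$

The summands, divided by $\tau_k$, define a determinantal probability measure on subsets $I$. Under it, distinct indices $i,j$ both lie in $I$ with probability $P_{ii}P_{jj}-P_{ij}^2$, where $P_{ij}=\sum_{x\le k}v_i(x)v_j(x)$ is an orthogonal projection. It follows that

$$
\frac{d}{dy}\log\tau_k=\sum_{i\ne j}\Gamma_{ij}\left(P_{ii}P_{jj}-P_{ij}^2\right).
$$

Increasing $k$ by one adds $e_ie_j$ to $P_{ij}$, where $e_i=v_i(k+1)$ and $\sum_ie_i^2=1$. The bracket changes by

$$
P_{ii}e_j^2+P_{jj}e_i^2-2P_{ij}e_ie_j,
$$

whose modulus is at most $2(e_i^2+e_j^2)$. Hence, whatever the weights,

$$
\left|\frac d{dy}\log(J_1\cdots J_k)\right|\le2\alpha\qquad(1\le k<n).
$$

Each coupling, and also the product of all couplings, thus changes by a factor $e^{O(\alpha)}$. By Lemma 2 and the trapezoidal rule, $\sum_{k=1}^{n-1}\log a(2k/n-1)=O(1/n)$. So $\kappa_n\to1$.

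For fixed $k$, we have $\sqrt nJ^0_{n-k}\to\sqrt k$ and $\sqrt n\,b(Z_{n-k})\to0$. These are the Hermite recurrence coefficients, so the spectral moments of $\sqrt nK^0$ at site $n$ converge to the Gaussian moments. The measure therefore converges weakly.

By (1), passing to $K$ changes each weight $v_j(n)^2$ by a factor $e^{O(\alpha)}$. It moves the rescaled eigenvalues by $O(n^{-3/2})$. The weak limit is unchanged. ∎

## Appendix D – Derivation of the central parameters

In this appendix we multiply $K$, $\gamma$ and $\beta$ by $\sqrt n$, so that $t=\pi\sqrt n$. We first find a zero of $r_+$ for an absorbing central site, with $\operatorname{Im}\beta<0$, and then deduce a zero with real $\beta$.

**An integral formula.** Let $G=(\zeta-K)^{-1}$, $m_n=G_{nn}$ and $\Theta_n=r_+/r_-$, where $r_-=(-1)^{n-1}$. The Schur complement formula gives

$$
\langle1|(\zeta-H_+)^{-1}|1\rangle=G_{11}+\frac{\gamma^2G_{1n}^2}{\zeta-\beta-\gamma^2m_n}.
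$$

For $\operatorname{Im}\beta\le0$, Laplace inversion yields

$$
\Theta_n(\gamma,\beta)=1-2\pi i\gamma^2\int_{\mathbb R+i}\frac{\nu_n(\zeta)^2\,d\zeta}{\zeta-\beta-\gamma^2m_n(\zeta)},\qquad
\nu_n=\frac{i^n}{2\pi}e^{-it\zeta/2}G_{1n}. \tag{11}
$$

On the integration line, $|m_n|\le1$ and the denominator has imaginary part at least one.

By (1), $G_{1n}$ is $\kappa_n$ times the corresponding entry for the isospectral matrix $\sqrt nS_1$. The end-to-end amplitude of that matrix at time $s$ is $(-i\sin(s/\sqrt n))^{n-1}$ [5]. Therefore

$$
\nu_n(\zeta)=\frac{\kappa_n}{2\pi}\int_{-t/2}^\infty e^{i\zeta y}\cos^{n-1}(y/\sqrt n)\,dy .
$$

For $\operatorname{Im}\zeta=1$, the integrand is dominated by $e^{-y}$ when $y\ge0$ and by $e^{-y-y^2/4}$ when $y<0$. By Plancherel's theorem, $\nu_n$ converges in $L^2(\mathbb R+i)$ to $\nu(\zeta)=e^{-\zeta^2/2}/\sqrt{2\pi}$. Lemma 4 also gives

$$
m_n(\zeta)\to m(\zeta)=\int\frac{\nu(x)\,dx}{\zeta-x}.
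$$

For fixed $\gamma$, the functions $\Theta_n$ thus converge locally uniformly in $\beta$. Their limit $\Theta$ is given by (11) with $\nu,m$ in place of $\nu_n,m_n$.

**A complex zero.** Since $m(-\bar\zeta)=-\overline{m(\zeta)}$, the value $\Theta(\gamma,-iy)$ is real for $y\ge0$. It tends to $1$ as $y\to\infty$.

The function $m$ extends continuously to the closed upper half-plane, has no zeros there, and behaves as $1/\zeta$ at infinity. On the real axis $\operatorname{Im}m=-\pi\nu$ and $\operatorname{Re}m$ is odd.

Let $\gamma\to\infty$ with $\beta=0$. On the integration line,

$$
\frac{\gamma^2}{|\zeta-\gamma^2m|}\le\frac1{|\operatorname{Im}m|}=O(|\zeta|^2),
$$

so dominated convergence applies. Moving the contour to the real axis gives

$$
\Theta(\gamma,0)\longrightarrow1+2\pi i\int_{\mathbb R}\frac{\nu^2}{m}=1-2\pi^2\int_{\mathbb R}\frac{\nu^3}{|m|^2}.
$$

The imaginary part of the identity $\int_{\mathbb R}m^3=0$ shows that $\int\nu|m|^2=\frac{4\pi^2}3\int\nu^3$. Now $\int\nu^2=1/(2\sqrt\pi)$ and $\int\nu^3=1/(2\pi\sqrt3)$. By the Cauchy–Schwarz inequality,

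$$
\int\frac{\nu^3}{|m|^2}\ge\frac{\left(\int\nu^2\right)^2}{\int\nu|m|^2}=\frac{3\sqrt3}{8\pi^2}.
$$

The limit of $\Theta(\gamma,0)$ is thus at most $1-3\sqrt3/4<0$.

Fix $\gamma_1$ with $\Theta(\gamma_1,0)<0$. Then $\Theta(\gamma_1,\cdot)$ has a zero on the negative imaginary axis. By Hurwitz's theorem, $\Theta_n(\gamma_1,\cdot)$ has a zero in the open lower half-plane for all large $n$.

**A real zero.** By (11) and the $L^2$ convergence of $\nu_n$, we have $\Theta_n\to1$ as $|\beta|\to\infty$ in the closed lower half-plane. This convergence is uniform in large $n$ and in $0\le\gamma\le\gamma_1$. All zeros in that half-plane therefore satisfy $|\beta|<\beta_1$, for some $\beta_1$ independent of $n$.

Suppose that no $\gamma\in[0,\gamma_1]$ gave a zero with real $\beta$. By the argument principle, the number of zeros in the lower half-disc of radius $\beta_1$ would be independent of $\gamma$. But there are none at $\gamma=0$, where $\Theta_n\equiv1$, and there is at least one at $\gamma_1$.

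Hence $r_+=0$ for some $0<\gamma\le\gamma_1$ and real $|\beta|<\beta_1$. Undoing the rescaling proves Lemma 5. ∎

## Appendix E – Derivation of the speed limit

Write $t=t_E$. The evolved state has the form

$$
\big(\mu_0+\mu_1c^\dagger(U|1\rangle)\big)\big(\mu_0'+\mu_1'c^\dagger(U|N\rangle)\big)|\mathrm{vac}\rangle .
$$

By exactness, it is the product of a maximally entangled state of $A,C$ and a state of the interior.

**One end mode returns to the ends.** The component with the largest excitation number is the product of the corresponding components of the two factors. It therefore has at least one excitation on $A$ or $C$, so its amplitude for all excitations being in the interior vanishes.

For one excitation, the interior part of the orbital is then zero. For two, the interior parts of the two orbitals are linearly dependent. In both cases $U\psi=\psi'$ for some nonzero $\psi,\psi'$ supported on $\{1,N\}$.

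**The transfer amplitude is not small.** Put $\varepsilon=|U_{1N}|=|U_{N1}|$. The $2\times2$ end block of $U$ has norm one. After reflecting the chain if necessary, $|U_{11}|\ge1-\varepsilon$.

Replace $U|1\rangle$ by the nearest unit multiple of $|1\rangle$, and then delete the first component of $U|N\rangle$. This changes the state by at most $\sqrt{2\varepsilon}+\varepsilon$ in norm, and makes it a product between $A$ and the rest. A state in which $A$ is maximally entangled is at distance at least $1/\sqrt2$ from every such product vector. Hence

$$
|U_{1N}|>1/8. \tag{12}
$$

**Counting eigenvalues.** Since $H$ is real, $U\psi=\psi'$ implies $U\bar\psi'=\bar\psi$. Take $f=\psi+\bar\psi'$, or $f=i\psi$ if that sum vanishes. Then $f\neq0$ and $Uf=\bar f$. Both components $f_1$ and $f_N$ are nonzero, by (12).

The relation $Uf=\bar f$ says that $e^{-it\lambda_j/2}\big(f_1v_j(1)+f_Nv_j(N)\big)$ is real for every $j$. So the function

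$$
T(\lambda)=\operatorname{Im}\!\big(f_1e^{-it\lambda/2}\big)\,\operatorname{Im}\!\big(f_Ne^{-it\lambda/2}\big)
$$

satisfies $T(\lambda_j)v_j(1)v_j(N)\le0$. By (1), $T$ alternates weakly in sign on the eigenvalues.

A closed interval containing $k$ eigenvalues therefore contains at least $k-1$ zeros of $T$, counted with multiplicity. This follows by adding a small polynomial that makes the alternation strict, and applying Hurwitz's theorem.

The zeros of $T$ form two arithmetic progressions of step $2\pi/t$. For an interval of length $\ell$ we conclude that

$$
k\le\ell t/\pi+3. \tag{13}
$$

With equal on-site energies, the whole spectrum lies in an interval of length $4\Delta$. This proves the second statement of Theorem 2.

**The general bound.** Choose units in which $t=\pi$. For real $x$, let $d_k(x)$ be the distance to the $k$-th nearest eigenvalue. By (13), $d_k\ge(k-3)/2$. Hence

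$$
|\chi(x+i)|\ge\big(1+d_1(x)^2\big)\frac{(N-3)!}{2^{N-3}},\qquad \int\frac{dx}{1+d_1(x)^2}\le N\pi .
$$

Laplace inversion of (1) along $\mathbb R+i$ gives

$$
|U_{1N}|\le\frac{e^\pi\Delta^{N-1}}{2\pi}\int\frac{dx}{|\chi(x+i)|}\le\frac{Ne^\pi}{8}\,\frac{(2\Delta)^{N-1}}{(N-3)!}.
$$

Combining this with (12) and restoring units yields

$$
\left(\frac{2\Delta t}{\pi}\right)^{N-1}\ge\frac{(N-3)!}{Ne^\pi}.
$$

Stirling's formula completes the proof of Theorem 2. ∎
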